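\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\title{Exact multi-soliton structures in a nonlinear lattice\\ with interacting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a Su-Schrieffer-Heeger chain with Toda bonds, exponential hopping and a Hubbard interaction $U$, with phonons and electrons described by grassmannian fields. The sound velocity is taken equal to the largest group velocity of the electrons. We prove that the lattice equations, without any continuum limit, have exponentially localised $N$-soliton solutions for every $N$, every nonzero electron-phonon coupling and every $U$. Each soliton carries its own arbitrary fermionic amplitude, and the collisions emit no radiation. For $U=0$ the solutions are given by a determinant and are localised uniformly in time. A collision then rotates the two fermionic amplitudes by an explicit angle, whose cosine corrects the Toda phase shift. For $U\neq0$ the solutions are obtained by a dressing with multiple poles, in finitely many algebraic steps. The long wave limit is also discussed.
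\end{abstract}

\section{Introduction}

Classical mechanics with anticommuting variables \cite{BM,Cas} makes it possible to ask of a fermionic system the usual questions of soliton theory: whether it has localised waves, and how they collide. For supersymmetric and super KdV equations, continuous or discrete, the bilinear method gives multi-soliton solutions in which collisions dress the fermionic parameters \cite{CRG,Car,BC}.

Carstea, Grecu and Visinescu \cite{CGV} brought these questions to the Su-Schrieffer-Heeger (SSH) chain \cite{SSH}. They passed to the continuum limit and found that the standard Hirota ansatz gives only growing exponentials. They obtained one localised wave by putting the odd parameters into the dispersion relation. Its bosonic part contains a term $t\,\mathrm{sech}^2\eta_0$, which decays at a fixed point but grows linearly along the crest. Solutions of the lattice itself, and solutions with more than one soliton, were not found.

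The same physical problem has been much studied with commuting electron amplitudes. Electrons and Hubbard pairs carried by the solitons of Toda or Morse chains with exponential hopping are known as solectrons and bisolectrons. They have been treated numerically and in continuum approximations \cite{HCVE,HVEC,Vel,Bri}. Some integrable lattices are close to these models. Tsuchida \cite{Tsu} found a Lax pair, conservation laws and a hamiltonian structure for a Toda lattice coupled to a commuting Schr\"odinger field, with one fixed value of the cubic self-interaction. Li \cite{Li} studied the open spin Toda chain, whose hamiltonian has the form of ours at $U=0$ when the spins are fermion bilinears. Other integrable couplings of excitations to Toda vibrations are solved in \cite{VV}. We know of no earlier multi-soliton solutions of the grassmannian SSH lattice, nor of such a chain with an arbitrary Hubbard interaction.

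Here we construct these solutions, prove that they are localised, and find their behaviour for large times. We work directly on the lattice and include spin. The price is a particular anharmonic completion of the SSH hamiltonian and one relation between its constants.

\section{Equations of motion}

With $r_n=u_{n+1}-u_n$, the classical hamiltonian is
\begin{equation}
H=\sum_n\Big[\frac{\dot u_n^2}{2}+W(r_n)-t_0e^{-\gamma r_n/t_0}\big(\chi_{n+1}^*\chi_n+\chi_n^*\chi_{n+1}\big)
+U\chi^*_{n\uparrow}\chi_{n\uparrow}\chi^*_{n\downarrow}\chi_{n\downarrow}\Big],
\label{H}
\end{equation}
$$W(r)=\frac{t_0^4}{\gamma^2}\Big(e^{-2\gamma r/t_0}-1+\frac{2\gamma r}{t_0}\Big).$$
The hopping term is summed over the spin $\sigma$. The constants $t_0>0$, $\gamma\ne0$ and $U$ are arbitrary. For small $r$ the hopping is $-t_0+\gamma r$ and $W\simeq2t_0^2r^2$. So (\ref{H}) extends the SSH chain whose sound velocity is $2t_0$, the largest electronic group velocity. The spinless case is $\chi_{n\downarrow}=0$.

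The $u_n$ are real and even, the $\chi_{n\sigma}$ are complex and odd, and $(z_1z_2)^*=z_2^*z_1^*$. A bar denotes the numerical part, or body, of a grassmannian quantity. Each solution below involves finitely many generators, and $|\cdot|$ is any norm on the algebra they generate.

In the equations $\ddot u_n=-\partial H/\partial u_n$ and $i\dot\chi_n=\partial H/\partial\chi_n^*$ we measure time in units of $1/t_0$ and put
$$q_n=-\frac{\gamma u_n}{t_0},\qquad \chi_n=(-i)^n\frac{t_0^{3/2}}{\gamma}\psi_n,\qquad a_n=e^{q_{n+1}-q_n},\qquad g=\frac{Ut_0^2}{\gamma^2}.$$
This gives
\begin{align}
\ddot q_n&=F_n-F_{n-1},\qquad F_n=2a_n^2+a_n\,\omega(\psi_{n+1},\psi_n),\label{eq1}\\
\dot\psi_n&=a_n\psi_{n+1}-a_{n-1}\psi_{n-1}+\hat\psi_n,\label{eq2}
\end{align}
where $\omega(\xi,\eta)=i(\eta^*\xi-\xi^*\eta)$ and $\hat\psi_\sigma=-ig\,\psi^*_{-\sigma}\psi_{-\sigma}\psi_\sigma$.

We shall also use real components, $\psi_\uparrow=\psi^1+i\psi^2$ and $\psi_\downarrow=\psi^3+i\psi^4$. Let $V$ be the space of such real odd 4-vectors. Then
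\begin{equation}
\omega(\xi,\eta)=-2i\,\xi^a\eta^a,\qquad \hat\psi=\tfrac16T(\psi,\psi,\psi),\qquad
T(\xi,\eta,\zeta)^a=2ig\,\epsilon_{abcd}\,\xi^b\eta^c\zeta^d .
\end{equation}
The form $\omega$ is real and antisymmetric, $T$ is totally symmetric, and both are covariant under $SO(4)$. We write $J(\psi)=\omega(\psi,\hat\psi)$. Any expression of degree five or more in a single vector of $V$ vanishes.

\section{Localised solutions and their collisions}

Choose distinct real numbers $z_1,\dots,z_N$ with $0<|z_j|<1$, real even $c_j$ with positive body, and arbitrary odd amplitudes $\zeta_j\in V$. Put
$$\lambda_j=z_j+\frac1{z_j},\qquad f_j=c_jz_j^ne^{t(z_j-1/z_j)},\qquad \kappa_j=-\log|z_j|,\qquad v_j=\frac{z_j-1/z_j}{\kappa_j},$$
$$\cE=\sum_je^{-\kappa_j|n-v_jt|}.$$
The velocities $v_j$ are distinct and may have either sign. Our result is the following.

\medskip
\noindent{\bf Theorem.} {\it For every $U$, every $N$ and all these parameters, the system (\ref{eq1}), (\ref{eq2}) has a solution, defined for all $n$ and $t$, with the following properties.

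(i) There are constants $C_0$ and $m$ such that
\begin{equation}
|\psi_n|+|a_n-1|+|\dot q_n|\le C_0\,(1+|n|+|t|)^m\,\cE .\label{loc}
\end{equation}
For $U=0$ one can take $m=0$.

(ii) As $t\to\pm\infty$, the fields $\psi_n$, $a_n-1$ and $\dot q_n$ are sums of $N$ travelling waves, with an error exponentially small in $|t|$, uniformly in $n$. These waves are the $N=1$ solutions with parameters $(z_j,c_j^\pm,\zeta_j^\pm)$.

(iii) The incoming parameters $c_j^-$ and $\zeta_j^-$ can be prescribed arbitrarily.}
\medskip

Throughout the proof $K$ is the positive definite matrix $K_{jk}=1/(1-z_jz_k)$. At a given point $(n,t)$ we divide the indices into the small ones, $\cS=\{j:|\bar f_j|\le1\}$, and the big ones, $\cB$. The quantity $\cE$ is comparable with $\sum_j\min(|\bar f_j|,|\bar f_j|^{-1})$.

\bigskip
\noindent{\it Case $U=0$}
\medskip

\noindent Define symmetric $N\times N$ matrices with even entries by
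$$R_{jj}=1,\qquad R_{jk}=\frac{\omega(\zeta_j,\zeta_k)}{\lambda_j-\lambda_k}\quad(j\neq k),\qquad (\Gamma_n)_{jk}=R_{jk}+f_jK_{jk}f_k .$$
The body of $\Gamma_n$ is positive definite. Hence $\Gamma_n$ is invertible and $\tau_n=\det\Gamma_n$ has positive body. With $\mathbf f_n=(f_1,\dots,f_N)^T$, the {\bf $N$-soliton solution} is
\begin{equation}
q_n=\frac12\log\frac{\tau_{n+1}}{\tau_n},\qquad \psi_n=\sum_j\zeta_j(\phi_n)_j,\qquad \phi_n=e^{-q_n}\Gamma_n^{-1}\mathbf f_n .
\label{det}
\end{equation}
For $R=1$ these are the Toda solitons and their bound states \cite{Hir,GT}. The whole back reaction of the fermions is in the off-diagonal part of $R$.

To verify (\ref{det}), fix $n$. Write $\Gamma=\Gamma_n$, $\Lambda=\mathrm{diag}(\lambda_j)$, $(\bx,\by,\bw)=(\mathbf f_{n-1},\mathbf f_n,\mathbf f_{n+1})$, and $\langle\bx\by\rangle=\bx^T\Gamma^{-1}\by$ and so on. The definitions give
$$\Gamma_{n-1}=\Gamma+\bx\bx^T,\qquad\Gamma_{n+1}=\Gamma-\by\by^T,\qquad\dot\Gamma=-\bx\by^T-\by\bx^T,$$
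$$\dot\bx=2\by-\Lambda\bx,\qquad\dot\by=\bw-\bx=\Lambda\by-2\bx .$$
Since $\lambda_j-\lambda_k=(z_j^{-1}-z_k^{-1})(1-z_jz_k)$, we also have
\begin{equation}
\Lambda\Gamma-\Gamma\Lambda=\bx\by^T-\by\bx^T+\Sigma,\qquad\Sigma_{jk}=\omega(\zeta_j,\zeta_k).\label{syl}
\end{equation}
The formulas for rank one perturbations give $e^{2q_n}=1-\langle\by\by\rangle$, $e^{-2q_{n-1}}=1+\langle\bx\bx\rangle$ and
\begin{equation}
a_{n-1}\phi_{n-1}=e^{q_n}\Gamma^{-1}\bx,\qquad a_n\phi_{n+1}=e^{-q_n}\Gamma^{-1}\big(\bw+e^{-2q_n}\langle\by\bw\rangle\by\big).\label{shift}
\end{equation}
Differentiation gives
$$\partial_t(\Gamma^{-1}\by)=\Gamma^{-1}\big(\bw-e^{2q_n}\bx+\langle\bx\by\rangle\by\big),\qquad
\dot q_n=\langle\bx\by\rangle-e^{-2q_n}\langle\by\bw\rangle .$$
Therefore $\dot\phi_n=a_n\phi_{n+1}-a_{n-1}\phi_{n-1}$, which proves (\ref{eq2}). Next, $\partial_t\log\tau_n=-2\langle\bx\by\rangle$, and by (\ref{syl}) and (\ref{shift})
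$$\partial_t\langle\bx\by\rangle=2-2\big(1+\langle\bx\bx\rangle\big)\big(1-\langle\by\by\rangle\big)+\bx^T\Gamma^{-1}\Sigma\Gamma^{-1}\by=2-F_{n-1}.$$
Thus $\frac12\partial_t^2\log\tau_n=F_{n-1}-2$, which proves (\ref{eq1}).

For the localisation put $\Delta=\mathrm{diag}\,\max(1,|\bar f_j|)$. The matrix $\tilde\Gamma=\Delta^{-1}\Gamma\Delta^{-1}$ is bounded, and its body is bounded below by $\min(1,k_0)$, where $k_0$ is the least eigenvalue of $K$. The expansion of $\tilde\Gamma^{-1}$ in the nilpotent part terminates, so $\tilde\Gamma^{-1}$ is bounded uniformly in $n$ and $t$.

The $\cS\cB$ block of $\tilde\Gamma$ and the $\cS$ components of $\Delta^{-1}\by$ are $O(\cE)$. So are the $\cB$ entries of $\Delta^{-1}$. It follows that $\Gamma^{-1}\by=\Delta^{-1}\tilde\Gamma^{-1}\Delta^{-1}\by=O(\cE)$. In the same way
$$\langle\by\by\rangle=\sum_{k,l\in\cB}(K_{\cB\cB}^{-1})_{kl}+O(\cE),\qquad
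\langle\bx\by\rangle=\sum_{k,l\in\cB}z_k^{-1}(K_{\cB\cB}^{-1})_{kl}+O(\cE).$$
These estimates hold with the same $\cB$ at the site $n+1$. The expansion $\bar\tau_n=\sum_I\det K_{II}\prod_{j\in I}\bar f_j^2$ over subsets $I$ shows that
\begin{equation}
\prod_jz_j^2\le e^{2\bar q_n}\le1 .\label{pos}
\end{equation}
Since $e^{2q_n}=1-\langle\by\by\rangle_n$ and $\dot q_n=\langle\bx\by\rangle_n-\langle\bx\by\rangle_{n+1}$, we obtain (\ref{loc}) with $m=0$. There is {\bf no secular term}.

Now let $t\to\pm\infty$ in a narrow cone around $n=v_jt$. An index $k\ne j$ is small if $(v_j-v_k)t>0$ and big otherwise; we leave $j$ out of both sets. Put $Y=\Gamma^{-1}\by$. Up to exponentially small terms, the rows of $\Gamma Y=\by$ are
\begin{align*}
\sum_{l\in\cS}R_{kl}Y_l+R_{kj}Y_j&=0\quad(k\in\cS),\\
\sum_{l\in\cB\cup\{j\}}K_{kl}f_lY_l&=1\quad(k\in\cB),\\
Y_j+\sum_{l\in\cS}R_{jl}Y_l+f_j\sum_{l\in\cB\cup\{j\}}K_{jl}f_lY_l&=f_j .
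\end{align*}
The bound on $\tilde\Gamma^{-1}$ controls the error in the solution. With $p(z)=\prod_{k\in\cB}(z-z_k)/(1-zz_k)$, the Cauchy determinant gives
$$\frac1{1-zz'}-\sum_{k,l\in\cB}\frac{(K_{\cB\cB}^{-1})_{kl}}{(1-zz_k)(1-z_lz')}=\frac{p(z)p(z')}{1-zz'} .$$
We use this with $z,z'\in\{0,z_j\}$ to eliminate all the $Y_l$ except $Y_j$. Writing $\rho_j=1-R_{j\cS}R_{\cS\cS}^{-1}R_{\cS j}$, we find
$$\Big(\rho_j+\frac{p(z_j)^2f_j^2}{1-z_j^2}\Big)Y_j=p(0)p(z_j)f_j,\qquad e^{2q_n}=p(0)^2-p(0)p(z_j)f_jY_j .$$
Apart from a constant added to $q_n$, this is the solution (\ref{det}) with $N=1$ and
\begin{equation}
c_j^\pm=\frac{|p(z_j)|\,c_j}{\sqrt{\rho_j}},\qquad
\zeta_j^\pm=\mathrm{sgn}\big(p(0)p(z_j)\big)\,\frac{\zeta_j-R_{j\cS}R_{\cS\cS}^{-1}\zeta_\cS}{\sqrt{\rho_j}} .\label{asy}
\end{equation}
The neglected terms are exponentials, so their time derivatives are equally small. Outside the $N$ cones everything is exponentially small by (\ref{loc}). This proves (ii). The map $(c,\zeta)\mapsto(c^-,\zeta^-)$ is a nonzero rescaling plus terms of higher degree in the $\zeta$'s. It is inverted by a terminating iteration, which proves (iii).

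For two solitons with $v_1<v_2$, put $R_{12}=\sin\vartheta$. If the signs in (\ref{asy}) are absorbed in the profiles, the collision is a {\bf rotation}:
\begin{equation}
\zeta_1^+=\zeta_1^-\cos\vartheta+\zeta_2^-\sin\vartheta,\qquad
\zeta_2^+=\zeta_2^-\cos\vartheta-\zeta_1^-\sin\vartheta,\qquad
\tan\vartheta=\frac{\omega(\zeta_1^-,\zeta_2^-)}{\lambda_1-\lambda_2},
\end{equation}
$$\frac{c_1^+}{c_1^-}=\frac{c_2^-}{c_2^+}=\frac{|z_1-z_2|}{1-z_1z_2}\cos\vartheta .$$

We have used only that $\omega$ is bilinear and antisymmetric, with commuting values. So the result holds for any number of fermion components. Formula (\ref{det}), with (i) and (ii), also holds for ordinary complex amplitudes whenever $R$ is positive definite. In that case it gives exact multi-solectron solutions.

\bigskip
\noindent{\it Case $U\neq0$}
\medskip

\noindent The effect of the interaction can first be seen on a single wave. Put $C_n=\cosh(\kappa n+\Omega t)$ and $\phi_n=(\sinh\kappa/2C_nC_{n+1})^{1/2}$. Then
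\begin{equation}
q_n=\frac12\log\frac{C_{n+1}}{C_n},\qquad
\psi_n=\phi_n\Big(\zeta+\frac{n+2t\cosh\kappa}{2\sinh\kappa}\,\hat\zeta\Big),\qquad
\Omega=\sqrt{4\sinh^2\kappa-\tfrac12J(\zeta)}
\label{one}
\end{equation}
is an exact solution. Indeed, $a_n\phi_{n+1}=\phi_nC_n/C_{n+1}$ and $a_{n-1}\phi_{n-1}=\phi_nC_{n+1}/C_n$. Their difference is $\dot\phi_n$ up to a multiple of $J$, and their sum is $2\phi_n\cosh\kappa-2\phi_n^3\sinh\kappa$. This gives (\ref{eq2}). One also finds $F_n=2+\Omega^2/(2C_{n+1}^2)$, which gives (\ref{eq1}).

The bracket in (\ref{one}) is $\zeta_\sigma$ times a pure phase with nilpotent argument. Expanding such phases produces powers of $n$ and $t$, which is why (\ref{loc}) allows a polynomial factor.

For general $N$ we use the dressing method of Zakharov and Shabat \cite{ZS}. The main point is to find the singularities that keep the solution localised at both ends of the chain.

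\medskip
{\it The algebra.} Take $sl(2)$ with real even coefficients and basis $h,e_\pm$, where $[h,e_\pm]=\pm2e_\pm$ and $[e_+,e_-]=h$. Add a commuting $so(4)$ with real even nilpotent entries, and two copies $V^\pm$ of $V$ on which $so(4)$ acts in the usual way. Set
$$[h,\xi^\pm]=\pm\xi^\pm,\qquad[e_\pm,\xi^\mp]=\xi^\pm,\qquad[e_\pm,\xi^\pm]=0,$$
$$[\xi^\pm,\eta^\pm]=\mp2\omega(\xi,\eta)e_\pm,\qquad[\xi^+,\eta^-]=\omega(\xi,\eta)h+d_{\xi\eta},$$
$$d_{\xi\eta}\zeta=-\omega(\xi,\zeta)\eta-\omega(\eta,\zeta)\xi+T(\xi,\eta,\zeta).$$
The matrix $(d_{\xi\eta})^{ad}=2i(\eta^a\xi^d+\xi^a\eta^d+g\epsilon_{abcd}\xi^b\eta^c)$ is antisymmetric, so it lies in $so(4)$. All brackets are covariant under $sl(2)\oplus so(4)$. The only remaining Jacobi identity is
$$d_{\xi\zeta}\eta-d_{\eta\zeta}\xi=-2\omega(\xi,\eta)\zeta+\omega(\eta,\zeta)\xi-\omega(\xi,\zeta)\eta ,$$
and it holds for every $g$ because $T$ cancels. We thus have a Lie algebra $\mathfrak g$. This is the standard construction from a symplectic triple system \cite{YA}, and the underlying superalgebras are the family $D(2,1;\alpha)$ \cite{Kac}.

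The elements with zero body form a nilpotent ideal $\mathfrak n$. We work in the group $G=SL(2,\mathbb R)\ltimes\exp\mathfrak n$. Let $G_\pm$ be the subgroups generated by $e_\pm$ and $V^\pm$, and let $G_0$ be the centraliser of $h$. The element $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ acts by $h\to-h$, $e_\pm\to-e_\mp$ and $\xi^\pm\to\pm\xi^\mp$.

\medskip
{\it The linear problem.} We call
\begin{equation}
L=e^{qh}\exp\big((\lambda-b)e_++\psi^+\big)\,w\,e^{-qh}\label{site}
\end{equation}
a site matrix. Suppose that $L_n$ are site matrices with parameters $(q_n,b_n,\psi_n)$, that $M_n-\lambda h$ is independent of $\lambda$ and has components only along $e_\pm$ and $V^\pm$, and that
\begin{equation}
\dot L_nL_n^{-1}+\Ad(L_n)M_n=M_{n+1}.\label{zc}
\end{equation}
We claim that then $b_n=\dot q_n$ and (\ref{eq1}), (\ref{eq2}) hold.

Write $\Ad(e^{-q_nh})M_n=\lambda h+Ae_++Be_-+\alpha^++\beta^-$, and use primed letters for $\Ad(e^{-q_nh})M_{n+1}$. Drop the index $n$ and put $x=\lambda-b$, $y=\lambda-\dot q$ and $X=xe_++\psi^+$. Then (\ref{zc}) reads
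\begin{multline*}
\big(\omega(\psi,\dot\psi)-\dot b-B\big)e_++(\dot\psi-\beta)^+-yh+\alpha^--Ae_-\\
=\Ad(e^{-X})\big(yh+A'e_++B'e_-+\alpha'^++\beta'^-\big).
\end{multline*}
The map $\Ad(e^{-X})$ fixes $e_+$, and the brackets give
\begin{align}
h&\mapsto h+\psi^++2xe_+,\qquad\qquad\alpha^+\mapsto\alpha^++2\omega(\psi,\alpha)e_+,\nonumber\\
\beta^-&\mapsto\beta^--\omega(\psi,\beta)h-d_{\psi\beta}-\big(x\beta+\omega(\psi,\beta)\psi+\tfrac12T(\psi,\psi,\beta)\big)^+\nonumber\\
&\qquad-\big(2x\,\omega(\psi,\beta)+\tfrac13\omega(\psi,T(\psi,\psi,\beta))\big)e_+,\nonumber\\
e_-&\mapsto e_-+\psi^--xh-\tfrac12d_{\psi\psi}-(x\psi+\hat\psi)^+-\big(x^2+\tfrac12J(\psi)\big)e_+ .\label{adf}
\end{align}
The coefficients of $\lambda$ along $h$ and $V^+$ force $B'=2$ and $\beta'=-\psi$. The components along $h$, $e_-$ and $V^-$ then give $b=\dot q$, $A=-2$ and $\alpha=\psi$. These relations at the neighbouring sites give
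$$A'=-2a_n^2,\qquad B=2a_{n-1}^2,\qquad\alpha'=a_n\psi_{n+1},\qquad\beta=-a_{n-1}\psi_{n-1}.$$
The $V^+$ component is now $\dot\psi=\alpha'+\beta+\hat\psi$, which is (\ref{eq2}). The $e_+$ component is
$$\omega(\psi,\dot\psi)-\dot b-B=A'+2\omega(\psi,\alpha')+J(\psi).$$
When (\ref{eq2}) is inserted, $J$ cancels and (\ref{eq1}) remains. This proves the claim.

The chain at rest has $L^0=e^{\lambda e_+}w$ and $M^0=\lambda h-2e_++2e_-$. For $\lambda=z+1/z$ with $|z|<1$, a solution of $\Psi_{n+1}=L^0\Psi_n$, $\dot\Psi_n=M^0\Psi_n$ is
$$\Psi_n^0=Cf^h,\qquad f(\lambda)=z^ne^{t(z-1/z)},\qquad
C=\begin{pmatrix}1&-z/(1-z^2)\\1/z&-z^2/(1-z^2)\end{pmatrix}.$$

\medskip
{\it Recognising a site matrix.} Let $D$ and $D'$ be rational functions of $\lambda$ with values in $G$, equal to $1$ at infinity, and write $D=\exp(\delta/\lambda+\dots)$. Let $k$ be one plus the $e_+$ component of $\delta$. We claim that if $L=D'L^0D^{-1}$ has no finite poles and $\bar k>0$, then $L$ is a site matrix with $e^{2q}=k$.

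Since $L^0=e^{e_-/\lambda}\lambda^he^{-e_+/\lambda}$, we have $L=Y\lambda^hY'$ with $Y,Y'\to1$ at infinity and $Y'=\exp(-(e_++\delta)/\lambda+\dots)$. Hence $\partial_\lambda L\,L^{-1}=ke_++O(1/\lambda)$. Being a polynomial, it equals $ke_+$. The function $\tilde L=e^{qh}L^0e^{-qh}=\tilde Y\lambda^h\tilde Y'$ has the same logarithmic derivative, so
$$\Theta=\tilde L^{-1}L=\tilde Y'^{-1}\lambda^{-h}(\tilde Y^{-1}Y)\lambda^hY'$$
is constant. Near infinity write $\tilde Y^{-1}Y=Y_-Y_+$, with $Y_-\in G_-$ and $Y_+\in G_0G_+$ both tending to $1$. Then $\lambda^{-h}Y_+\lambda^h\to1$, so $\Theta=\lim\lambda^{-h}Y_-\lambda^h$ lies in $G_-$. As $wG_-w^{-1}=G_+$, the product $L=\tilde L\Theta$ has the form (\ref{site}).

\medskip
{\it The singularity of a soliton.} We take it from a single site of the chain. Let $S=\exp(xe_++\zeta^+)w$. Its body is $e^{e_-/x}x^he^{-e_+/x}$. Splitting the nilpotent part degree by degree, we get $S=S_-S_0\Pi$, where the factors lie in $G_-$, $G_0$ and $G_+$ and are Laurent polynomials in $x$.

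The element $S_-S_0$ only rescales $e_-$, so $\Ad(\Pi^{-1})e_-$ is proportional to $\Ad(S^{-1})e_-$. By (\ref{adf}), with $J=J(\zeta)$,
$$\Ad(S^{-1})e_-=(x^2+\tfrac12J)e_-+(x\zeta+\hat\zeta)^-+xh+\dots$$
Formula (\ref{adf}) also applies to $\Pi\in G_+$. Comparing the three components shown gives
\begin{equation}
\Pi(x,\zeta)=\exp\Big[\Big(-\frac1x+\frac{J}{2x^3}\Big)e_++\Big(\frac\zeta x+\frac{\hat\zeta}{x^2}\Big)^+\Big].\label{Pi}
\end{equation}
To the soliton $j$ we attach $\Pi_j=c_j^h\,\Pi(\lambda_j-\lambda,\zeta_j)\,c_j^{-h}$. By construction
\begin{equation}
\Pi_j=\ell_j\tilde\Pi_jS_j,\qquad\ell_j\in G_0,\quad\tilde\Pi_j\in G_-,\quad S_j\ \text{regular at }\lambda_j ,\label{flip}
\end{equation}
and $\ell_j$ does not depend on $c_j$. This identity, which uses the double and triple poles in (\ref{Pi}), will turn growing exponentials into decaying ones.

\medskip
{\it The solution.} We look for a rational function $D_n(\lambda,t)$ with values in $G$ and poles only at the $\lambda_j$, such that
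\begin{equation}
D_n(\infty)=1,\qquad D_n\Psi_n^0\Pi_j\ \text{is regular at }\lambda_j\quad(j=1,\dots,N).\label{RH}
\end{equation}
By the Liouville theorem there is at most one.

For the body, $\bar\Pi_j=\exp(\bar c_j^2e_+/(\lambda-\lambda_j))$. We put $\mathbf v_j=\bar f_j(1,1/z_j)^T$ and
$$\bar D_n=1+\sum_j\frac{\mathbf p_j\det(\mathbf v_j,\,\cdot\,)}{\lambda-\lambda_j}.$$
The first column of $\bar D_n\Psi_n^0\bar\Pi_j$ is regular at $\lambda_j$. The residue of the second vanishes exactly when
\begin{equation}
\sum_k(\bar\Gamma_n)_{jk}\,\mathbf p_k=-\mathbf v_j,\qquad(\bar\Gamma_n)_{jk}=\delta_{jk}+\bar f_jK_{jk}\bar f_k .\label{body}
\end{equation}
This system is always solvable. The determinant of $\bar D_n$ then has no poles, so it equals $1$. The upper right entry of $\bar D_n$ gives $\bar k=1-\bar{\mathbf f}_n^T\bar\Gamma_n^{-1}\bar{\mathbf f}_n=\bar\tau_{n+1}/\bar\tau_n$, which obeys the bounds (\ref{pos}).

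Now write $D_n=\tilde D\bar D_n$. The conditions (\ref{RH}) say that $\tilde D\exp y_j$ is regular at $\lambda_j$, for known Laurent series $y_j$ with values in $\mathfrak n$. Multiply on the left by the exponential of minus the sum of the polar parts of the $y_j$, and discard regular factors on the right. The result is a problem of the same kind in which the $y_j$ have higher grassmann degree. After finitely many steps they vanish. So $D_n$ exists for all $n$ and $t$, and it is smooth in $t$.

Put $\Psi_n=D_n\Psi_n^0$ and
$$L_n=\Psi_{n+1}\Psi_n^{-1}=D_{n+1}L^0D_n^{-1},\qquad M_n=\dot\Psi_n\Psi_n^{-1}=\dot D_nD_n^{-1}+\Ad(D_n)M^0 .$$
These are rational in $\lambda$ and satisfy (\ref{zc}). They are regular at each $\lambda_j$, because $\Pi_j$ is independent of $n$ and $t$. Therefore $L_n$ is a site matrix and $M_n=M^0+[\delta,h]$, which has the required form. The parameters $q_n,\psi_n$ of $L_n$ are the {\bf $N$-soliton solution for arbitrary $U$}.

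\medskip
{\it Localisation.} By (\ref{flip}), and since $\ell_j$ commutes with $f^h$, the conditions (\ref{RH}) say that
$$D_nC\,(f^h\Pi_jf^{-h})\quad(j\in\cS),\qquad\qquad D_nC\ell_j\,(f^h\tilde\Pi_jf^{-h})\quad(j\in\cB)$$
are regular at $\lambda_j$. Each bracket is the exponential of a pure polar part, times a regular factor on the right which can be dropped. We call the finitely many coefficients of this polar part the data of index $j$. They are bounded by $\min(|\bar f_j|,|\bar f_j|^{-1})$ times a polynomial in $|n|+|t|$, which comes from the $\lambda$-derivatives of $f$. Their body is a single number, $\nu_j=\bar f_j^2$ for $j\in\cS$ and $\nu_j=\bar f_j^{-2}$ for $j\in\cB$. We keep the same $\cS$ and $\cB$ at the sites $n+1$ and $n+2$, so $\nu$ stays in a fixed box $[0,\nu_0]^N$.

By (\ref{body}), $\bar D_n$ depends on $\nu$ only through the matrix $(\mathrm{diag}\,\bar f_j^{-2}+K)^{-1}$. Its entries are rational in $\nu$, with a denominator that has positive coefficients and constant term $\det K_{\cB\cB}>0$. So $\bar D_n$ is smooth on the closed box. By continuity it solves the body problem there and satisfies (\ref{pos}). The finite recursion then makes $D_n$ a polynomial in the nilpotent data, with coefficients smooth in $\nu$. Consequently, if we replace the data of some indices by zero, then $q_n$, $b_n$ and $\psi_n$ change by at most the size of those data times a polynomial in $|n|+|t|$.

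Replace all the data by zero. The solution $D^\cB$ of the resulting problem makes $D^\cB C\ell_k$ regular at $\lambda_k$ for $k\in\cB$, and does not depend on $n$ or $t$. The function $D^\cB L^0(D^\cB)^{-1}$ has no finite poles, because $L^0=Cz^hC^{-1}$ commutes with $C\ell_kC^{-1}$. It is therefore a site matrix. The whole problem lies in the subgroup generated by $sl(2)\oplus so(4)$, so this site matrix has $\psi=0$. The trace of its $2\times2$ factor is $\lambda$, so $b=0$. Thus, for a constant $q^\cB$,
\begin{equation}
D^\cB L^0(D^\cB)^{-1}=e^{q^\cB h}L^0e^{-q^\cB h}.\label{vac}
\end{equation}
This is the chain at rest, and (\ref{loc}) follows.

\medskip
{\it Collisions.} We need one more property of (\ref{Pi}). If $\ell(\lambda)\in G_0$ is regular at $\lambda_j$, then $\ell\Pi_j\ell^{-1}$ equals $\Pi_j$ with new parameters $(c',\zeta')$ and the same $z_j$, times a regular factor on the right.

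A constant $\ell$ only rescales $c$ and rotates $\zeta$. So take $c=1$, put $x=\lambda_j-\lambda$, and let $\ell$ act on $V^+$ as $1+xA+\dots$, where $A=\theta_1+A_0$ with $\theta_1$ a scalar and $A_0\in so(4)$. Then $\ell$ acts on $e_+$ as $1+2\theta_1x+\dots$. The $V^+$ part of the exponent in (\ref{Pi}) becomes $P+Q$, where
$$P=\frac{\zeta+A\hat\zeta}{x}+\frac{\hat\zeta}{x^2}$$
and $Q$ is regular, with $Q(0)=A\zeta$ plus cubic terms. We remove $Q$ by the identity
$$\exp\big(ye_++(P+Q)^+\big)=\exp\big((y+\omega(P,Q))e_++P^+\big)\exp Q^+ .$$
In the new coefficient of $e_+$, the term in $x^{-3}$ is unchanged. The term in $x^{-2}$ is $\theta_1J+\omega(\hat\zeta,A\zeta)=\omega(\hat\zeta,A_0\zeta)$, which vanishes because $J$ is invariant under rotations. The term in $x^{-1}$ is $-\mu$, where $\mu-1$ has degree at least two in $\zeta$. Since terms of degree five vanish, the property holds with
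\begin{equation}
c'=\sqrt\mu,\qquad\zeta'=(\zeta+A\hat\zeta)/\sqrt\mu .\label{act}
\end{equation}

For $\ell=e^{\theta(\lambda)h}$ and general $c$, the same computation gives
$$c'=c\exp\big(\theta-\tfrac14J\,\partial_\lambda^2\theta\big),\qquad\zeta'=\zeta-\hat\zeta\,\partial_\lambda\theta ,$$
evaluated at $\lambda_j$. Take $\theta=\log|f|$, which is linear in $n$ and $t$. The $N=1$ solution at $(n,t)$ is then the solution at $(0,0)$ with these parameters, up to the sign $(\mathrm{sgn}\,z_1)^n$ of $\zeta$. So it is a travelling wave with a rotating fermionic phase. Its fermionic field is not zero: as $n\to+\infty$ we have $\delta\simeq-\mathrm{Res}\,\Ad(\Psi_n^0)\log\Pi_1$, which gives $\psi_n\simeq-f_1\zeta_1$ to first order in $\zeta_1$.

Finally let $t\to\pm\infty$ in a narrow cone around $n=v_jt$, and leave $j$ out of $\cS$ and $\cB$. The data of all the other indices are exponentially small, and we replace them by zero. By (\ref{vac}), the function
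$$\ell=C^{-1}e^{-q^\cB h}D^\cB C$$
commutes with $z^h$. So it takes values in $G_0$, and it is regular at $\lambda_j$. Write $D_n=e^{q^\cB h}D_n'e^{-q^\cB h}D^\cB$. The conditions become that $D_n'$ has a pole only at $\lambda_j$ and that $D_n'\Psi_n^0\,\ell\Pi_j\ell^{-1}$ is regular there. By (\ref{act}) this is the $N=1$ problem with new parameters $(z_j,c_j^\pm,\zeta_j^\pm)$, and $q_n$ is shifted by $q^\cB$.

Outside the cones we use (\ref{loc}), and (ii) follows. Again $(c^-,\zeta^-)$ is a nonzero rescaling of $(c,\zeta)$ plus terms of higher degree in the $\zeta$'s. This gives (iii) and completes the proof.

\section{Multiple scales approach}

This section is a formal computation which relates the solutions to the long wave analysis of \cite{CGV}. The theorem does not depend on it.

In \cite{CGV} the envelope of a fermionic wave with wave number $k$ obeys a linear equation unless its group velocity equals the sound velocity. At resonance it obeys a Yajima-Oikawa system whose couplings are proportional to $\cos k$. In the chain (\ref{H}) the resonance occurs at $k=\pm\pi/2$, which is the carrier wave number of our solitons. There these couplings vanish, so the solitons cannot be seen at that order.

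They appear on a slower time scale. Take
$$X=\epsilon(n+2t),\qquad s=\epsilon^3t,\qquad q_n=\epsilon\,Q(X,s),\qquad\psi_n=\epsilon^{3/2}\Phi(X,s),$$
and put $A=Q_X$. The order $\epsilon^5$ in (\ref{eq1}) and the order $\epsilon^{9/2}$ in (\ref{eq2}) give
\begin{align}
A_s&=\tfrac1{12}A_{XXX}+2AA_X+\tfrac14\omega(\Phi_{XX},\Phi),\\
\Phi_s&=\tfrac13\Phi_{XXX}+2A\Phi_X+A_X\Phi+\hat\Phi .
\end{align}
For one real fermion component this is the super KdV equation of Kupershmidt \cite{Kup}, up to rescaling. With spin, the Hubbard term enters at the same order as the dispersion.

\section{Conclusions}

The localised wave found in \cite{CGV} was a single solution of a continuum approximation. We have shown that an anharmonic SSH lattice has exact localised solutions with any number of solitons, moving in both directions and carrying independent fermionic amplitudes. They exist for every strength of the electron-phonon coupling and for every Hubbard interaction, repulsive or attractive. For $U=0$ the odd parameters stay out of the dispersion relation, nothing grows with time, and the collision law is explicit.

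The result needs the exponential hopping, the Toda potential and the sound velocity $2t_0$. It does not decide whether a generic chain, such as the harmonic one, has localised solutions. For $U\ne0$ the $N$-soliton solution is given by a finite recursion, and we have not found a determinant for it. Stability of the solitons is not addressed here.

\end{document}
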